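# Black holes in Einstein-aether theory: Gravitational quasinormal modes and instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two exact black holes of the Einstein-aether theory using the complete linearized equations for the metric and the aether. The first kind black hole is mode stable, and its gravitational frequencies are the Schwarzschild ones divided by $\sqrt{1-c_{13}}$. The stability of the second kind black hole depends on the ratio of the spin-1 and spin-2 speeds, which does not enter the background. At equal speeds it is mode stable and has the Reissner-Nordström spectrum. If the spin-1 speed is the smaller one, we prove that it has infinitely many exponentially growing dipole modes. The proof covers all $0<c_{14}\le1$ and all but a discrete set of $1<c_{14}<2$.

## I. Introduction

The quasinormal spectrum determines how a black hole rings and whether it survives a small disturbance. Test fields probe only the background metric. The gravitational spectrum depends on the field equations as well, so two theories sharing a solution may disagree about its stability.

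The Einstein-aether theory [1] has two exact black holes [2], known as the first and the second kind. Their spectra were studied by Ding [3], who neglected the perturbation of the aether. Churilova [4] corrected the test-field frequencies, showed that this neglect is inconsistent, and left the gravitational spectrum and the stability as open problems.

Later work treated the coupled equations. Odd-parity instabilities were reported for $c_{13}=c_{14}=0$ [5,6]. The short-wavelength analysis was then redone in the aether frame, where neither parity gives conditions beyond those of flat space [7,8]. That analysis does not constrain low multipoles or low frequencies. In the related Hořava gravity with only the expansion coupling, the Schwarzschild spectrum was recovered in [9]. For $c_{123}=0$, Seifert [10] found a spherical instability of solutions with a static aether, a class that excludes the black holes considered here.

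Let $c_V$ and $c_T$ be the spin-1 and spin-2 speeds. We prove the following for the full linearized equations.

(i) The first kind black hole is mode stable. In both parities and for all $\ell\ge2$, its gravitational frequencies are
$$\omega=\omega_{\rm Schw}/\sqrt{1-c_{13}}.\tag{1}$$

(ii) For $c_V=c_T$ the second kind black hole is mode stable. Its gravitational and vector frequencies are the Reissner-Nordström ones for $Q^2=c_{14}M^2/2$, divided by $\sqrt{1-c_{13}}$.

(iii) For $0<c_V<c_T$ and $0<c_{14}\le1$, the second kind black hole has infinitely many polar dipole modes growing as $e^{c_T\sigma_kt/M}$, with
$$\ln\sigma_k=-\frac{2\pi k}{{\rm Im}\,\mu}+O(1),\qquad \mu=\left[\frac94+i\sqrt{2\left(\frac{c_T^2}{c_V^2}-1\right)}\right]^{1/2}.\tag{2}$$
These modes are analytic on and outside the universal horizon, decay exponentially at infinity, and are not pure gauge. At fixed $c_V/c_T$ the same holds for $1<c_{14}<2$, except possibly on a discrete set.

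Statement (iii) is the main result, and (ii) shows that its condition on the speeds cannot be relaxed to include equality. Statement (i) extends the result of [9] to an aether with twist and $c_{13}\ne0$. Statement (ii) rests on the known equivalence of the Maxwell-like aether to charged dust [1].

Section II contains the perturbation equations, and Sec. III the boundary conditions and the shooting method. We prove (i) and (ii) in Sec. IV and (iii) in Sec. V.

## II. The wave equations

### A. The spin-2 frame

With $\theta=\nabla_au^a$ and $a_b=u^a\nabla_au_b$, the Lagrangian is
$$R-c_1\nabla_au_b\nabla^au^b-c_2\theta^2-c_3\nabla_au_b\nabla^bu^a+c_4a^2+\Lambda(u^2+1).$$
We write $c_{13}=c_1+c_3$, and similarly for $c_{14}$ and $c_{123}$. We assume $c_{13}<1$ and $\nu\equiv c_1-(c_1^2-c_3^2)/2>0$. Then [11]
$$c_T^2=\frac1{1-c_{13}},\qquad c^2\equiv\frac{c_V^2}{c_T^2}=\frac{\nu}{c_{14}}.$$
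The first kind solution has $c_{14}=0$, $c_{123}\neq0$. The second kind has $c_{123}=0$, $0<c_{14}<2$. Their metric functions are, respectively,
$$1-\frac{2M}r-\frac{27c_{13}}{16(1-c_{13})}\frac{M^4}{r^4},\qquad 1-\frac{2M}r-\frac{c_{13}-c_{14}/2}{1-c_{13}}\frac{M^2}{r^2}.$$

Foster's invertible redefinition [12], $g_{ab}\to g_{ab}-(c_T^2-1)u_au_b$ and $u_a\to c_Tu_a$, brings the Lagrangian to a constant multiple of
$$R-\frac\varepsilon2F_{ab}F^{ab}-\frac{\nu-\varepsilon}{2}B_{ab}B^{ab}-c_\theta\theta^2+\Lambda(u^2+1).\tag{3}$$
Here $\varepsilon=c_{14}$, $c_\theta=c_T^2c_{123}$ and $F=du$. The twist $B$ is the projection of $F$ orthogonal to $u$. From now on we use this spin-2 metric. Both backgrounds become
$$ds^2=-N^2dT^2+\left(\frac{dr}N+w\,dT\right)^2+r^2d\Omega^2,\qquad u=-N\,dT,$$
where $T$ is $c_Tt$ plus a function of $r$. With $f=N^2-w^2$, the first kind has
$$w=\frac{3\sqrt3M^2}{4r^2},\qquad f=1-\frac{2M}r,$$
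and the second kind has
$$N=1-\frac Mr,\qquad w=\frac{\beta M}r,\qquad f=1-\frac{2M}r+\frac{\varepsilon M^2}{2r^2},\qquad\beta=\sqrt{1-\varepsilon/2}.$$
The universal horizon $N=0$ lies at $r=3M/2$ and $r=M$, respectively. It is a cylindrical end of each leaf $T={\rm const}$.

We vary (3) with respect to $g^{ab}$ and the covector $u_a$. Since $B$ vanishes on the background, the $B^2$ term contributes no linear stress, and on the leaves $B=N\,d(\delta u/N)$.

For the first kind, $\theta$ and $\Lambda$ also vanish on the background. The linearized aether equation is
$$c_\theta\nabla^a\theta+\nu(\nabla_b+a_b)B^{ba}+\Lambda u^a=0,\tag{4}$$
and the linearized stress tensor is linear in $\theta$, $\nabla\theta$ and $\Lambda$.

For the second kind, $\Lambda\equiv-\varepsilon\rho$ vanishes on the background. To linear order, with $\kappa=c^2-1$,
$$\nabla_bF^{ba}+\kappa(\nabla_b+a_b)B^{ba}=\rho u^a,\tag{5}$$
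$$G_{ab}=\varepsilon\left(F_{ac}F_b{}^c-\tfrac14g_{ab}F_{cd}F^{cd}+\rho u_au_b\right).\tag{6}$$

### B. Polar dipole perturbations of the second kind

Set $M=1$. Indices $i,j$ refer to the $(T,r)$ plane, $A,B$ to the sphere, and $r_i=\partial_ir$. The background frame is
$$D=u^i\partial_i=N^{-1}\partial_T-w\partial_r,\qquad \partial_s=s^i\partial_i=N\partial_r.$$
In this plane $\nabla_is^i=E=1/r^2$ and $\nabla_iu^i=K=\beta/r^2$. We also use
$$Z=3-\varepsilon/r,\qquad\gamma=3-\varepsilon=Z-\varepsilon N.$$

Let $Y$ be an $\ell=1$ harmonic. We take
$$\delta g_{ij}=h_{ij}Y,\qquad\delta g_{iA}=\delta g_{AB}=0,\qquad\delta u_i=\alpha_iY,\qquad\delta u_A=\varpi\,\partial_AY,\qquad r^2\rho=2nY.$$
Put $h=h^i{}_i$ and $\mathcal A_i=\alpha_i-\partial_i\varpi$. The twist is $B_{iA}=-b\,s_i\partial_AY$, with $b=\mathcal A_s+E\varpi$.

Let $\psi Y$ be the perturbation of $r^2$ times the radial electric field of $F$. Equation (5) is equivalent to
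$$D\psi=-2(\mathcal A_s+\kappa b),\qquad\partial_s\psi=2(n-\mathcal A_u),\qquad(D+K)n=\kappa Eb.\tag{7}$$
The definition of $\psi$ and the constraint $u^2=-1$ give
$$(D+K)\mathcal A_s-(\partial_s+E)\mathcal A_u=\frac\psi{r^2}+\frac{Eh}2,\qquad\mathcal A_u+D\varpi=\frac{h_{uu}}2.\tag{8}$$

In this gauge [13]
$$G_{ij}=-\frac2r\nabla_i\nabla_jr+\frac{g_{ij}}{r^2}\left(2r\Box r+r^kr_k-1\right)+\frac{h_{ij}-g_{ij}h}{r^2}Y,$$
$$G_{iA}=\tfrac12\left(\nabla^jh_{ij}-\partial_ih+r_ih/r\right)\partial_AY,$$
where the first two terms of $G_{ij}$ use the perturbed two-metric. Write the difference between the two sides of (6) as $\mathcal E_{ij}Y$, $\mathcal E_i\partial_AY$ and $r^2\mathcal E_0\Omega_{AB}Y$. The combinations $(\mathcal E_{ij}-g_{ij}\mathcal E^k{}_k)r^j=0$ and $r^i\mathcal E_i+r\mathcal E^k{}_k/2=0$ read
$$\partial_i(rh^{rr})+h_{ij}r^j=\varepsilon E\psi\,r_i+2\varepsilon Nn\,s_i,\tag{9}$$
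$$\nabla^i(h_{ij}r^j)+\frac{Zh}{r^2}+\frac{2h^{rr}}r=2\varepsilon\left[\frac{E\psi+n}r-E(w\mathcal A_s+N\mathcal A_u)\right],\tag{10}$$
where $h^{rr}=h_{ij}r^ir^j$.

These imply all the Einstein equations wherever $f\ne0$. Indeed, given (7) and (8), the Bianchi identities are
$$\nabla^j(r^2\mathcal E_{ij})=2\mathcal E_i+2r\,r_i\mathcal E_0,\qquad\nabla^i(r^2\mathcal E_i)=-r^2\mathcal E_0.$$
Equation (9) gives $\mathcal E_{ij}=e\,r_ir_j$ for some function $e$. The first identity then makes $\mathcal E_i$ parallel to $r_i$, and (10) gives $\mathcal E_i=-re\,r_i/2$. After $\mathcal E_0$ is eliminated, the derivatives of $e$ cancel and leave $Ze=0$.

To remove the remaining gauge freedom, define $\xi$ by $rh^{rr}=-2Z\xi$ and put $P=\psi/2+\xi$. Contracting (9) with $r^i$ gives
$$r^i\partial_i\xi+\frac\xi r=-S,\qquad S=\frac\varepsilon Z\left(EfP+N^2n\right).\tag{11}$$
Subtract the gauge transformation generated by the covector $(-r^2Y\partial_i\xi,\ r^2\xi\,\partial_AY)$, and mark the result by hats. Then $\hat\varpi=\varpi+r^2D\xi$, $\hat{\mathcal A}_u=n-\partial_sP$ and $\hat{\mathcal A}_s=b-E\hat\varpi$. On the sphere $\delta\hat g_{AB}=-2r^3S\,\Omega_{AB}Y$, and $\delta\hat g_{iA}=0$. Equations (9) and (10) become
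$$\begin{aligned}\hat h_{ij}r^j&=2\varepsilon EP\,r_i+2\varepsilon Nn\,s_i-2r\,\partial_i(rS),\\ \hat h&=\frac{2\varepsilon r^2}Z\left[2EHP+\kappa Ewb-N\partial_sn+\left(\frac{1-2N^2}r-3NE+\frac{2\varepsilon EN^2}Z\right)n\right],\end{aligned}\tag{12}$$
with $H=1/r-f'/2+\varepsilon Ef/Z$. Insert these into the identity $f\hat h_{uu}=(Ns^i-wu^i)\hat h_{ij}r^j-N^2\hat h$ and use the last equation of (7). The factor $f$ divides out:
$$\hat h_{uu}=\frac{2\varepsilon}Z\left[wDP-N\partial_sP-HP+N\left(2-\frac{\varepsilon N}Z\right)n\right].\tag{13}$$
What remains of (7) and (8) is the equation for $n$, together with
$$DP=E\hat\varpi-c^2b,\qquad D\hat\varpi=\partial_sP-n+\tfrac12\hat h_{uu},$$
$$\Box P-\kappa(D+K)b-(\partial_s+E)n=2P/r^2+E\hat h/2+2rES.$$
In terms of $\Phi=ZP$, $\Pi=\hat\varpi-\varepsilon wP/Z$ and an auxiliary variable $j$, these take the closed form
$$\begin{aligned}&D\Phi=Z(E\Pi-c^2b),\qquad\partial_s\Phi=Z^2j+\gamma n,\\&D\Pi=\gamma j-\frac{\varepsilon\Phi}{rZ^2},\qquad(D+K)n=\kappa Eb,\\&(\partial_s+E)j+(D+K)\frac{b-E\Pi}Z=\frac{6\Phi}{r^2Z^3}+\frac{\varepsilon n}{rZ^2}.\end{aligned}\tag{14}$$
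For $\kappa=n=0$, the function $\Phi$ obeys
$$\nabla^i(Z^{-2}\partial_i\Phi)=\frac{6\Phi}{r^2Z^3},\tag{15}$$
which is the polar dipole equation of the Reissner-Nordström black hole.

Conversely, take a solution of (14). Solving (11) for $\xi$ reverses every step wherever $f\ne0$. The hatted perturbation is a local expression in the fields of (14) and their derivatives. Its metric components follow from (12) and (13) without division by $f$ or $N$. It therefore solves the full linearized equations, by continuity also at $f=0$.

## III. The method

By a *growing mode* we mean a perturbation proportional to $e^{\sigma T}$, with ${\rm Re}\,\sigma>0$, that satisfies two conditions:

- It is smooth on and outside the universal horizon in the ingoing time $t_{\rm in}=T+\int dr/[N(N+w)]$.
- It is $o(r^{-1/2})$ at infinity, together with its derivatives.

Subtracting a pure gauge mode preserves these conditions. To see this, note that its generator $X$ satisfies $\nabla\nabla X={\rm Riem}\cdot X+O(\nabla\delta g)$. This gives regularity, and contraction with $\partial_T$ gives the falloff.

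In the rest of this section we consider (14) with $c<1$ and real $\sigma\geq0$. Define
$$x=\frac1r,\qquad\vartheta=r\frac d{dr},\qquad\lambda=\frac{\sigma r^2}N,\qquad m=\frac1{c^2}-1>0,\qquad f_V=f-m\beta^2x^2,$$
$$\Phi=x\phi,\qquad n=x^2q,\qquad c^2b=x^2y,\qquad Nj-w(b-E\Pi)/Z=x^2p.$$
Then (14) is a real linear system for $U=(\phi,p,q,\Pi)$:
$$\begin{aligned}(\vartheta-1)\phi&=Z\eta,\\(\vartheta-2)p&=6\phi/Z^3+\varepsilon q/Z^2-x\lambda(y/c^2-\Pi)/Z,\\\beta(\vartheta-3)q&=\lambda q+my,\\\beta\vartheta\Pi&=\lambda\Pi+(\varepsilon\phi+\gamma^2q-\gamma NZ\eta)/Z^2,\end{aligned}\tag{16}$$
where
$$y=\Pi+\beta x\eta-\frac{x\lambda\phi}Z,\qquad f_V\eta=Zp+\frac{\gamma Nq}Z+m\beta x\Pi-\frac{\beta x^2\lambda\phi}{c^2Z}.\tag{17}$$

### A. Solutions regular at the horizons

The only singular point in $r>1$ is the spin-1 horizon $r_V=1+\beta/c$, where $f_V$ has a simple zero. The residue matrix there has rank one, and its trace is $-2\beta x^2\lambda/(c^2\vartheta f_V)\le0$. It has no positive integer eigenvalue, so every vector in its kernel is the initial value of a unique analytic solution.

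These solutions form a three-dimensional space. At any fixed $R>r_V$, this space is the kernel of a linear functional $\mathcal H_\sigma$, which can be chosen continuous in $\sigma\ge0$.

The regular solutions also extend analytically through $r=1$. In the time $t_{\rm in}$ the operators $D$ and $\partial_s$ have analytic coefficients, and (14) can be solved for the radial derivatives of $\phi,p,q,\Pi$ whenever $wf_V\ne0$.

### B. The solution decaying at infinity

Let $\mathcal V=x^3(\phi p+q^2+\Pi^2)$. For small $x$ and $\sigma$, Eqs. (16) and (17) give
$$\begin{aligned}x^{-3}\vartheta\mathcal V={}&\frac{Z^2p^2}{f_V}+\left(\frac6{Z^3}+\frac{x^2\lambda^2}{c^2Z^2}\right)\phi^2+\frac{2\lambda}\beta(q^2+\Pi^2)+O(\sigma)(p^2+\phi^2)\\&+O(|q|+|\Pi|)\big(|p|+(1+x\lambda)|\phi|+|q|+|\Pi|\big).\end{aligned}$$
Hence there are positive constants $\lambda_0,\sigma_0,C_0$ such that, for $\sigma\le\sigma_0$ and $\sigma r^2\ge\lambda_0$,
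$$\vartheta\mathcal V\ge C_0x^3\left[p^2+(1+x^2\lambda^2)\phi^2+\lambda(q^2+\Pi^2)\right].\tag{18}$$

A solution has $\mathcal V\le0$ throughout this region exactly when the right-hand side of (18) is integrable with respect to $dr/r$. Such solutions therefore form a linear space, on which $\mathcal V$ is negative definite. Since $\mathcal V$ has only one negative direction, this space has dimension at most one.

It is not trivial. Take solutions with $\mathcal V<0$ at radii tending to infinity, normalize them at $\sigma r^2=\lambda_0$, and pass to a convergent subsequence. We denote the resulting solution by $U_\sigma$, with $|U_\sigma|=1$ and $\phi>0$ at $\sigma r^2=\lambda_0$.

By (18), $\vartheta\mathcal V\ge C_1\sigma r|\mathcal V|$ with $C_1>0$. Thus $\mathcal V$ and the integral of (18) from $r$ to infinity decay exponentially. The coefficients of (16) grow only polynomially, so $U_\sigma$ and all its derivatives decay exponentially too.

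In the variable $\sigma r^2$, the system is continuous in $\sigma$ down to $\sigma=0$, where $x=x\lambda=0$ and $\lambda=\sigma r^2$. The argument above also applies to this *far-zone system*. The condition $\mathcal V\le0$ is closed and determines the solution uniquely. Hence $U_\sigma$ is continuous in $\sigma$ and tends to a far-zone solution $U_{\rm far}$ as $\sigma\to0$.

Every positive zero of $\mathcal H_\sigma(U_\sigma(R))$ gives a growing mode. Such a mode is not pure gauge, because the gauge-invariant quantity $b$ cannot vanish identically. If it did, $n$ would solve $(D+K)n=0$, whose nonzero solutions grow like $e^{\sigma r^2/2\beta}$, so $n=0$. Then $\Phi$ would be a growing mode of (15). The potential in (15) is positive, so $\Phi=0$ and $U=0$.

## IV. Quasinormal modes

### A. The first kind aether

Call a perturbation *admissible* if, on each leaf, $\theta$ and the pullback of $\delta u$ are bounded and $o(r^{-1/2})$. Growing modes are admissible, but we do not assume any particular time dependence.

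Let $\bar\nabla$ be the connection of a leaf. The spatial part of (4) and its divergence are
$$c_\theta N^2\bar\nabla^a\theta+\nu\bar\nabla_b(N^2B^{ba})=0,\qquad\bar\nabla_a(N^2\bar\nabla^a\theta)=0.\tag{19}$$
For any compactly supported cutoff $\zeta$, the second equation gives
$$\int\zeta^2N^2|\bar\nabla\theta|^2\le4\int N^2\theta^2|\bar\nabla\zeta|^2.$$
Let $\zeta$ fall from one to zero over a proper length $L$ in the cylindrical end, and over $L<r<2L$ at the other end. The right-hand side tends to zero as $L\to\infty$. Therefore $\theta$ is constant on the leaf, and the falloff makes it zero.

Now multiply the first equation of (19) by $\zeta^2\delta u_a/N$ and use $B=N\,d(\delta u/N)$. This gives
$$\int\zeta^2N|B|^2\le{\rm const}\int N|\delta u|^2|\bar\nabla\zeta|^2\to0.$$
So $B=0$, and (4) gives $\Lambda=0$. The linearized stress vanishes. Thus *for every admissible perturbation, the spin-2 metric obeys the linearized vacuum equations on the Schwarzschild background.*

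Conversely, let a vacuum perturbation change the mean curvature of the leaves by $\theta_h$, bounded and $O(r^{-5/2})$. This includes all perturbations with compact support on each leaf. Take the pullback of $\delta u$ to be $-N\,d(\Psi/N)$, so that $B=0$. The condition $\theta=0$ becomes
$$\left(\bar\nabla^2-6w^2/r^2\right)\Psi=\theta_h.$$
For a large constant $A$, multiples of $\pm(A+r^{-1/2})$ are barriers, so a bounded solution exists. Interior gradient estimates show that $\delta u$ is bounded and $O(1/r)$. Hence the vacuum perturbation lifts to an admissible one.

The lift is unique. If the metric perturbation vanishes, then $B=0$ gives $\delta u=-N\,d\chi$ on each leaf, and each multipole obeys
$$(r^2N^3\chi')'=\ell(\ell+1)N\chi.$$
At the universal horizon $\chi\sim N^{k}$ with $k(k+2)=\ell(\ell+1)/2$. Boundedness of $\delta u$ excludes the root $k\le-2$. The other solution is constant for $\ell=0$. For $\ell\ge1$ it increases monotonically and grows like $r^\ell$, which violates the falloff. Thus $\delta u=0$.

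The gauge-invariant perturbations of the spin-2 metric therefore obey the Regge-Wheeler and Zerilli equations in the time $c_Tt$, and the aether has no independent dynamics. This gives (1). For example, the known fundamental quadrupole mode [14] becomes
$$M\omega\approx(0.3737-0.0890i)/\sqrt{1-c_{13}}.$$

For a growing mode, the master functions vanish outside $r=2M$ by the mode stability of the Schwarzschild solution [15]. Being regular there, they vanish inside as well. The metric perturbation is then pure gauge, and by uniqueness of the lift so is the whole mode. This proves (i). In particular, the unstable aether modes reported in [6] cannot satisfy our boundary conditions.

### B. The second kind aether with equal speeds

For $\kappa=0$, Eq. (5) implies $\nabla_a(\rho u^a)=0$. If $\rho$ vanishes initially it stays zero, and (5) and (6) are the linearized Einstein-Maxwell equations with $Q^2=\varepsilon M^2/2$. Conversely, an Einstein-Maxwell perturbation $(\delta g,\delta A)$ lifts to $\delta u=\delta A+d\chi$, where $\chi$ solves the transport equation $D\chi=\delta g_{uu}/2-\delta A_u$. This gives the spectrum in (ii).

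For a growing mode,
$$r^2w\rho\propto\exp\int\frac{\sigma\,dr}{Nw},$$
which diverges at infinity unless $\rho=0$. The Reissner-Nordström solution is mode stable [16], so after subtracting a gauge mode we are left with $\delta g=0$ and $\delta u=d\chi$, where $D\chi=0$. A nonzero $\chi$ diverges in the same way. This proves (ii).

## V. Instability

We now prove (iii) by showing that $\mathcal H_\sigma(U_\sigma(R))$ changes sign infinitely often as $\sigma\to0$.

### A. The far zone

In the far-zone system introduce
$$z_0=\Pi,\qquad z_1=\frac{\gamma p-\varepsilon\phi/9}\beta,\qquad z_2=-6\beta\left(p+\frac\phi9\right),\qquad z_3=2\beta q.$$
This is an invertible change of variables, and (16) becomes
$$\left(\frac\lambda\beta-\vartheta\right)z_0=z_1,\qquad-\vartheta z_1=z_2,\qquad(3-\vartheta)z_2=z_3,\qquad\left(\frac\lambda\beta+3-\vartheta\right)z_3=-2mz_0.\tag{20}$$
At $\lambda=0$ the solutions are powers $r^k$ with
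$$k^2(k-3)^2=-2m.\tag{21}$$
The roots are $3/2\pm\mu$ and their complex conjugates, with $\mu$ as in (2). Note that ${\rm Re}\,\mu>3/2$ and ${\rm Im}\,\mu>0$.

Choose complex linear coordinates $\zeta_\pm$ on $\mathbb R^4$ belonging to the roots $3/2\pm\mu$. For small $x$ and $\lambda$, the exact system (16) reads
$$\vartheta\zeta_\pm=(\tfrac32\pm\mu)\zeta_\pm+O(x+\lambda)\left(|\zeta_+|+|\zeta_-|\right).\tag{22}$$
The ratio $\Gamma=|\zeta_+/\zeta_-|$ then obeys
$$\vartheta\ln\Gamma=2\,{\rm Re}\,\mu+O(x+\lambda)(\Gamma+1/\Gamma).\tag{23}$$
Fix $R>r_V$ large and $\lambda_1$ small. By (23), the inequality $\Gamma\le1$ is preserved as $r$ decreases within the region $r\ge R$, $\sigma r^2\le\lambda_1$.

**Lemma 1.** *The solution $U_{\rm far}$ has $\Gamma<1$ at some $\lambda_2\le\lambda_1$.*

*Proof.* We use the sign-counting method for cyclic feedback systems [17]. After inserting positive integrating factors in (20), the inward derivatives of $z_0,z_1,z_2,z_3$ are positive multiples of $z_1,z_2,z_3,-z_0$. In the orthant $(+,+,+,-)$ only $z_2$ moves towards zero, so a solution can leave it only into $(+,+,-,-)$. The same reasoning continues around the cycle of eight orthants
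$$\pm(+,+,+,-),\qquad\pm(+,+,-,-),\qquad\pm(+,-,-,-),\qquad\pm(-,-,-,-).$$
Crossings cannot accumulate at a finite radius, since all four components would vanish there. A solution starting in the first orthant thus remains, as $r$ decreases, in the closure $\mathcal C$ of their union.

The vector with $q=\Pi=0$ and $\phi=-9p<0$ has $\mathcal V<0$ and signs $(0,+,0,0)$. A small displacement puts it in the first orthant while keeping $\mathcal V<0$. Using these data in the construction of Sec. III B shows that $U_{\rm far}\in\mathcal C$ for all $\lambda$.

Suppose that $\Gamma\ge1$ for all small $\lambda$. Then $\Gamma\to\infty$ as $\lambda\to0$, since otherwise (23) would drive it below one. By (22), $\vartheta\arg\zeta_+\to{\rm Im}\,\mu\ne0$. The direction of $U_{\rm far}$ therefore accumulates on every direction of the plane $\zeta_-=0$, and this plane lies in $\mathcal C$.

On this plane $(z_0,z_1,z_2)={\rm Re}[A(1,-k,k^2)]$, with $k=3/2+\mu$ and $A\in\mathbb C$. For $A=i$ the signs are $(0,+,-)$, and a nearby $A$ gives $(-,+,-)$. No vector of $\mathcal C$ has this pattern, which is a contradiction. ∎

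### B. Static solutions

For $\sigma=0$, infinity is a regular singular point of (16). The real and imaginary parts of the Frobenius solution with exponent $3/2-\mu$ span a plane $\mathcal D$ of decaying solutions.

These solutions have $\Gamma\to0$ at infinity, while all others have $\Gamma\to\infty$. Hence $\mathcal D$ consists exactly of the static solutions with $\Gamma\le1$ for all $r\ge R$. In particular, $\zeta_-(R)$ is a linear coordinate on $\mathcal D$.

**Lemma 2.** *For $0<\varepsilon\le1$ and any $m>0$, the functional $\mathcal H_0$ does not vanish identically on $\mathcal D$. At fixed $m$, the same holds for $1<\varepsilon<2$ outside a discrete set.*

*Proof.* Put $\varrho=1-\varepsilon\beta^2x$ and $\tau=\varrho/N$, and define
$$\begin{aligned}v&=Zp+\phi/Z,\\d&=\varepsilon\left[2v+(1-2\beta^2x)q\right]/Z-\varepsilon v-\tau q,\\G&=(\beta^2x^2\tau-\gamma N/Z)q-Zp-fd,\\\tilde\Pi&=\beta\Pi-\beta^2x(d-\tau q/m),\qquad\tilde\eta=\eta+d.\end{aligned}$$
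The map $U\mapsto(v,q,G,\tilde\Pi)$ is invertible for $r\ge r_V$, and its coefficients are bounded. Substitution in (16) and (17) with $\lambda=0$ gives $f_V\tilde\eta=mx\tilde\Pi-G$ and
$$\begin{aligned}\vartheta v&=\tilde\eta+G+A_1v+A_2q,\\\vartheta q&=m\tilde\Pi/\beta^2+mx\tilde\eta+(3-x\tau)q,\\\vartheta G&=(3-A_1)G-V_{11}v-V_{12}q,\\\vartheta\tilde\Pi&=x\tau\tilde\Pi+A_2G+V_{12}v+V_{22}q.\end{aligned}$$
Here $A_1=Z+\varepsilon(1-f)$, $A_2=\tau+\varepsilon\beta^2x$, and
$$\begin{aligned}V_{11}&=2-\varepsilon+2\varepsilon x+\varepsilon^2x^2\left(\frac{1+\varepsilon}2-\varepsilon x+\frac{\varepsilon^2x^2}4\right),\\V_{12}&=\varepsilon x\left(1-\frac{\varepsilon^2\beta^2x^2}2\right),\\V_{22}&=2\varepsilon\beta^4x^2+\left(1+\frac1m\right)\frac{\beta^2x(1+\varrho)}{N^2}\left(f+\frac{\varepsilon(1-\varepsilon)x^2}2\right).\end{aligned}$$
For $\mathcal F=x^3(q\tilde\Pi-vG)$ it follows that
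$$x^{-3}\vartheta\mathcal F=\left[f_V\tilde\eta^2+\frac m{\beta^2}\tilde\Pi^2-G^2\right]+\left[V_{11}v^2+2V_{12}vq+V_{22}q^2\right].\tag{24}$$

For $r>r_V$ we have $0<f_V<f<1$. Since $f=f_V+m\beta^2x^2$, the Cauchy-Schwarz inequality gives
$$G^2=(mx\tilde\Pi-f_V\tilde\eta)^2\le f\left(f_V\tilde\eta^2+m\tilde\Pi^2/\beta^2\right).$$
So the first bracket in (24) is positive unless $\tilde\eta=\tilde\Pi=G=0$.

For $\varepsilon\le1$ we have $\beta^2\ge1/2$, and
$$V_{11}\ge2-\varepsilon+2\varepsilon x,\qquad0\le V_{12}\le\varepsilon x,\qquad V_{22}\ge(\varepsilon x^2+xf)/2.$$
There are two cases:

- If $x\ge1/2$, then $V_{11}\ge2$, so $V_{11}V_{22}>\varepsilon x^2\ge V_{12}^2$.
- If $x<1/2$, then $V_{11}\ge\varepsilon(1+2x)$, and $f\ge1-2x$ gives $V_{22}\ge\varepsilon x(1-x)/2$. Thus $V_{11}V_{22}\ge\varepsilon^2x/2>V_{12}^2$.

The second bracket is therefore positive definite, and $\mathcal F$ is strictly increasing for every nonzero solution.

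Suppose that all solutions in $\mathcal D$ are regular at $r_V$. Since $\mathcal D$ is two-dimensional, some nonzero element has $\tilde\Pi(r_V)=0$. Regularity gives $G=mx\tilde\Pi$ at $r_V$, so $\mathcal F(r_V)=0$. But $\mathcal F\to0$ at infinity on $\mathcal D$, which contradicts strict monotonicity.

Finally, the series solutions at $r_V$ and at infinity are analytic in $\varepsilon\in(0,2)$. So is the determinant formed from three regular solutions and the complex Frobenius solution. It is nonzero on $(0,1]$, and hence its zeros are isolated. ∎

### C. Matching

Let $r_\sigma=(\lambda_2/\sigma)^{1/2}$. By Lemma 1 and the convergence $U_\sigma\to U_{\rm far}$, we have $\Gamma(r_\sigma)<1$ for small $\sigma$, and $\arg\zeta_-(r_\sigma)$ has a limit as $\sigma\to0$. Consequently $\Gamma\le1$ on $[R,r_\sigma]$, and (22) gives
$$\vartheta\arg\zeta_-=-{\rm Im}\,\mu+O(x+\lambda).$$
The integral of $x+\lambda$ with respect to $dr/r$ over this interval is bounded uniformly in $\sigma$. The continuous phase $\Theta(\sigma)=\arg\zeta_-(R)$ of $U_\sigma$ therefore satisfies
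$$\Theta(\sigma)=\frac{{\rm Im}\,\mu}2\ln\frac1\sigma+O(1).\tag{25}$$

By Lemma 2, choose $U_*\in\mathcal D$ with $\mathcal H_0(U_*(R))>0$ and $\zeta_-(R)=e^{i\Theta_*}$. By (25), there is a decreasing sequence $s_k\to0$ with $\Theta(s_k)=\Theta_*+k\pi$. Consider the rescaled solutions
$$(-1)^k\,U_{s_k}/|\zeta_-(R)|.$$
They are bounded at $R$, because $\Gamma\le1$. Any limit point is a static solution with $\Gamma\le1$ for all $r\ge R$ and with $\zeta_-(R)=e^{i\Theta_*}$. It must therefore be $U_*$.

Hence $\mathcal H_{s_k}(U_{s_k}(R))$ has the sign $(-1)^k$ for all large $k$, and there is a zero $\sigma_k$ between $s_{k+1}$ and $s_k$. By Sec. III, each zero gives a growing mode that is analytic for $r\ge M$, decays exponentially at infinity, and is not pure gauge. Equation (25) gives (2). This proves (iii).

## VI. Conclusions

We have obtained the complete gravitational spectrum of the first kind aether black hole and shown that it is mode stable. The second kind black hole is mode stable at $c_V=c_T$. In the range of $c_{14}$ stated in (iii), it is unstable for every smaller positive $c_V$. In terms of the couplings, the unstable region is
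$$0<2c_1-c_1^2+c_3^2<2c_{14}.$$
The middle expression does not enter the background. The same metric and aether can therefore be stable or unstable, and neither test fields nor the reduced equation of [3] can tell the two cases apart.

The instability arises from the complex exponents (21), much as in the Efimov effect [18]. Its modes have $\ell=1$ and arbitrarily small growth rates, so they are not visible in the short-wavelength analysis of [7,8].

We have not settled the stability of the second kind black hole for $c_V>c_T$, nor shown that the exceptional set in $1<c_{14}<2$ is empty. The two exact solutions have infinite and zero spin-0 speed, respectively. It remains open whether a finite part of the unstable tower survives when this speed is small but positive.
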